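# A birational version of Zariski's hyperplane section theorem and the realization of groups by plane curves

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

In this paper we study which groups have the form $\pi_1(\mathbb P^2\setminus C)$ for a non-empty complex projective plane curve $C$. We call them *plane curve groups*. By Zariski's hyperplane section theorem [23], the fundamental group of any hypersurface complement in $\mathbb P^n$ is such a group. Shimada [18] extended this to weighted homogeneous hypersurfaces, and obtained infinitely many finite non-abelian examples.

We show that, up to a central extension, the ambient space can be replaced by any rational variety or rational orbifold. This has two applications. The first is a necessary and sufficient condition for a group in one of several non-abelian classes to be a plane curve group, up to a free abelian factor. The second is a construction of irreducible curves whose groups are finite and contain symplectic groups of any rank over any prime field of odd order.

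Varieties are complex and irreducible, and homology has integer coefficients. A *central quotient* of a group is its quotient by a central subgroup. A group $Q$ is *stably realized* if $Q\times\mathbb Z^r$ is a plane curve group for some $r\ge 0$.

Let a finite group $G$ act faithfully on a smooth quasi-projective variety $X$. The *orbifold group* of the action is $\pi_1(X\times_G EG)$. It is an extension of $G$ by $\pi_1(X)$.

**Theorem 1.** *Suppose that $X/G$ is stably rational. Then the orbifold group $Q$ is a central quotient of a plane curve group. If moreover $H_2(Q)=0$ and the torsion subgroup of $H_1(Q)$ is cyclic, then $Q$ is stably realized.*

The case $G=1$ covers the fundamental group of every smooth rational quasi-projective variety, of any dimension. Conversely, $\mathbb P^2\setminus C$ is such a variety. The central extension cannot be omitted: $(\mathbb Z/2)^2$ is the orbifold group of a rational quotient of $\mathbb A^2$, but it is not a plane curve group.

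Theorem 1 follows from a statement that also controls the number of components of the curve. Let $F(x_1,\dots,x_n)$, $n\ge2$, be a reduced weighted homogeneous polynomial of degree $d>0$, with weights $d_i>0$. Put $\Sigma=\{F=0\}$. We call $U=\mathbb A^n\setminus\Sigma$ a *weighted complement*. The orbits of the circle in $\mathbb G_m$ define a central element $z$ of $\Gamma=\pi_1(U)$, the *orbit class*. We use Shimada's theorem [18, Theorem 1] in the following form.

**(S)** *The group $\Gamma/\langle z\rangle$ is a plane curve group. The curve is $F(f_1,\dots,f_n)=0$, where the $f_i$ are general ternary forms of degrees $d_i$.*

An *arc* in a smooth variety $Y$ is a holomorphic map from a punctured disc to $Y$ that extends holomorphically to a projective compactification of $Y$. An element of $\pi_1(Y)$ is *local* if it is freely homotopic to the image of a small positive circle under an arc. Morphisms send local elements to local elements.

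**Theorem 2.** *Let $R\subset\Gamma$ be a normal subgroup that contains $z$ and is normally generated by finitely many local elements. Then $\Gamma/R$ is a central quotient of $\pi_1(\mathbb P^2\setminus C)$ for a curve $C$ with as many irreducible components as $\Sigma$. If $\Sigma$ is irreducible and $\Gamma/R$ is finite, then $\pi_1(\mathbb P^2\setminus C)$ is finite.*

Commuting elements $g,h$ of a group $N$ define a homomorphism $\mathbb Z^2\to N$, and hence a class $g\wedge h\in H_2(N)$. Consider two conditions on $N$.

- **(A)** The torsion subgroup of $H_1(N)$ is cyclic.
- **(B)** The group $H_2(N)$ is generated by the classes $g\wedge h$ of commuting pairs.

For finite $N$, condition (B) says that the Bogomolov multiplier vanishes. We call a finite group $G$ a *Noether group* if $V/G$ is stably rational for some faithful complex representation $V$.

**Theorem 3.** *A stably realized group satisfies (A) and (B). Conversely, a finitely generated group $N$ that satisfies (A) and (B) is stably realized in each of the following cases.*

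1. *$N$ is nilpotent of class at most $2$, and $[N,N]$ is finite.*
2. *$N$ is a finite solvable group with abelian Sylow subgroups.*
3. *$N$ is a Noether group.*

*In cases 2 and 3, condition (B) is automatic. Such a group is therefore stably realized if and only if its abelianization is cyclic.*

A finite group is *semiabelian* if it is generated by abelian subgroups $A_1,\dots,A_k$ such that each $A_j$ is normalized by $A_1,\dots,A_{j-1}$.

**Corollary 1.** *Every quotient of a Noether group is a central quotient of a plane curve group. This applies to all finite semiabelian groups.*

A plane curve group can be finite only if the curve is irreducible. For irreducible curves we obtain the following.

**Theorem 4.** *Each of the following groups is a central quotient of the finite group $\pi_1(\mathbb P^2\setminus C)$ of some irreducible curve $C$:*

1. *$\mathrm{Sp}_{2g}(\mathbb Z/m)$, for $g\ge2$ and odd $m\ge3$;*
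2. *any finite complex reflection group of rank at least $2$ with one conjugacy class of reflecting hyperplanes.*

*For every $g\ge2$ and every odd prime $p$, there is an irreducible curve $C$ with*
$$\pi_1(\mathbb P^2\setminus C)\cong \mathrm{Sp}_{2g}(\mathbb F_p)\times\mathbb Z/(\deg C).$$

In the remaining rank we have a similar statement, with possibly reducible curves.

**Corollary 2.** *For every prime $p\ge5$, the group $\mathrm{PSL}_2(\mathbb F_p)$ is a central quotient of a plane curve group.*

*Examples.*

(1) *Groups of class two.* Let $N$ be as in case 1 of Theorem 3, and put $A=H_1(N)$. Ganea's exact sequence is
$$[N,N]\otimes A\to H_2(N)\to\Lambda^2A\to[N,N]\to0 .$$
The image of the first map is generated by commuting pairs. So (B) holds exactly when the kernel of the commutator map $\Lambda^2A\to[N,N]$ is generated by the decomposable elements it contains (compare [4]).

Take the free nilpotent group of class two on $x_1,\dots,x_4$, and kill the $p$-th powers of all commutators. Adding the relation $[x_1,x_2]=1$ gives a stably realized group. Adding instead $[x_1,x_2][x_3,x_4]=1$ gives a group that is not stably realized.

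(2) *Frobenius groups.* Let $m>1$ divide $q-1$, and let $\mathbb Z/m$ act faithfully on $\mathbb F_q^k$ by scalars. Then $\mathbb F_q^k\rtimes\mathbb Z/m$ is stably realized for every $k$.

(3) *Reflection groups.* Theorem 4 applies to the symmetric groups $S_n$ and the groups $G(m,m,n)$ with $n\ge3$. It also applies to the Coxeter groups of types $E_6,E_7,E_8,H_3,H_4$.

These results do not classify all finite plane curve groups, and we do not control the rank $r$ or the singularities of the curves. The following question remains open here.

*Question.* Is every finite group that satisfies (A) and (B) stably realized?

The first finite non-abelian plane curve group is that of Zariski's quartic with three cusps [22]. Further examples are due to Degtyarev [7], Oka [15] and Shimada [18], [19]. The groups of sextics listed in [2] include $\mathrm{SL}_2(\mathbb F_{19})\times\mathbb Z/6$. Branch curves of generic projections give extensions of symmetric groups [14]. We know of no earlier finite examples with composition factors of Lie type of unbounded rank.

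Central extensions of a given plane curve group were constructed in [18], [15], [21] and [8]. Extensions of orbifold groups of $\mathbb P^1$, which come from pencils, are studied in [3] and [6]. Theorem 1 allows orbifolds of any dimension. For Hurwitz curves, which need not be algebraic, Kulikov [11] characterized the groups that occur. The necessity of (A) is classical, and that of (B) is a known property of groups with Wirtinger presentations [12].

Our main construction, in Claim 1, is an affine modification in the sense of [10]. It pulls $F$ back so that an auxiliary divisor splits off with some multiplicity, and then discards that divisor. Curves defined by identities $f^p+g^q=h^kF$ are a precedent for this idea. The wreath products in Claim 6 follow a standard device from the theory of generic Galois extensions [16].

## §1. Proof of the birational hyperplane section theorem

We use two standard facts.

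First, let $Y_0$ be a dense Zariski open subset of a smooth variety $Y$. Then $\pi_1(Y_0)\to\pi_1(Y)$ is onto. Its kernel is normally generated by one meridian for each divisorial component of $Y\setminus Y_0$. These meridians are local elements.

Second, for a normal subgroup $R$ of a group $\Gamma$ there is an exact sequence
$$H_2(\Gamma)\to H_2(\Gamma/R)\to R/[\Gamma,R]\to H_1(\Gamma)\to H_1(\Gamma/R)\to0. \tag{1.1}$$

Note also that the orbit class of a weighted complement is local. It has infinite order in $H_1$, because $F$ winds $d$ times along it.

**Claim 1.** *Let $U$ be a weighted complement with group $\Gamma$ and orbit class $z$. Let $\gamma\in\Gamma$ be local, and let $a\ge1$. For every sufficiently large $\nu$, there are a weighted complement $U'$ and a morphism $\iota:U\to U'$ with these properties.*

1. *The map $\iota_*$ is onto, and its kernel is normally generated by the commutators $[\gamma,g]$, $g\in\Gamma$.*
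2. *The orbit class of $U'$ is $\iota_*(z^\nu\gamma^{-a})$.*

*Proof.* Let $c(t)=(c_1(t),\dots,c_n(t))$ be an arc representing $\gamma$. The $c_i$ are meromorphic at $0$, with poles of order at most some $k_0\ge0$. Write
$$F(c(t))=\kappa t^e+\text{higher terms},\qquad \kappa\ne0,\quad e\in\mathbb Z .$$
Let $\delta$ be the ordinary degree of $F$, and fix $M>\max(0,e+k_0\delta)$. Write
$$c_i(t)=p_i(t)+t^M\eta_i(t),\qquad p_i(t)=\sum_{k<M}c_{ik}t^k,$$
with $\eta_i$ holomorphic at $0$.

We have $p(t)+t^My=c(t)+t^M(y-\eta(t))$. In the Taylor expansion of $F$ around $c(t)$, every term other than $F(c(t))$ has order at least $M-k_0\delta>e$ in $t$. Hence
$$F(p(t)+t^My)=t^e\bigl(\kappa+tH(t,y)\bigr) \tag{1.2}$$
for a polynomial $H$.

Take $\nu$ so large that $\nu d>ae$ and $\nu d_i>aM$ for all $i$. Introduce variables $t,w,y_1,\dots,y_n$ with the positive weights
$$\deg t=a,\qquad \deg w=1,\qquad \deg y_i=\nu d_i-aM .$$
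Put
$$\Phi_i(t,w,y)=\sum_{k<M}c_{ik}\,t^k\,w^{\nu d_i-ak}+t^My_i,\qquad F'=t^{-e}F(\Phi_1,\dots,\Phi_n).$$
These are elements of $\mathbb C[t^{\pm1},w,y]$. They are weighted homogeneous, of degrees $\nu d_i$ and $\nu d-ae$ respectively.

For $w\ne0$, put $s=t/w^a$ and $\tilde y_i=w^{aM-\nu d_i}y_i$. Then $\Phi_i=w^{\nu d_i}(p_i(s)+s^M\tilde y_i)$. By (1.2) and the homogeneity of $F$,
$$F'=w^{\nu d-ae}\bigl(\kappa+sH(s,\tilde y)\bigr).$$
So $F'$ contains no negative power of $t$. It is therefore a polynomial, and
$$F'(0,w,y)=\kappa\,w^{\nu d-ae}. \tag{1.3}$$

On $\{t\ne0\}$, the functions $(t,w,\Phi)$ form a coordinate system. Since $F$ is reduced and $t$ does not divide $F'$, the polynomial $F'$ is reduced. Thus $U'=\{F'\ne0\}\subset\mathbb A^{n+2}$ is a weighted complement. In these coordinates,
$$U'\cap\{t\ne0\}\cong\mathbb C^*\times\mathbb C\times U .$$
This open set has fundamental group $\langle\tau\rangle\times\Gamma$, where $\tau$ is the loop in $t$.

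By (1.3), the rest of $U'$ is the smooth irreducible divisor $\{t=0,\ w\ne0\}$. The disc $t\mapsto(t,1,\eta(t))$ is transverse to this divisor, and $\Phi(t,1,\eta(t))=c(t)$. So a meridian of the divisor is $\tau\gamma$, and
$$\pi_1(U')=(\langle\tau\rangle\times\Gamma)/\langle\!\langle\tau\gamma\rangle\!\rangle .$$
Eliminating $\tau=\gamma^{-1}$, we obtain the quotient of $\Gamma$ in which $\gamma$ is made central.

Since $\Phi(1,0,y)=y$, the morphism $\iota(x)=(1,0,x)$ induces this quotient map. Finally, $t$ has weight $a$ and $\Phi_i$ has weight $\nu d_i$. So the orbit class of $U'$ is $\tau^az^\nu=z^\nu\gamma^{-a}$. ∎

Now let $R$ be as in Theorem 2, and put
$$\bar\Gamma=\Gamma/[\Gamma,R],\qquad \bar R=R/[\Gamma,R].$$
The group $\bar R$ is central in $\bar\Gamma$. It is generated by the images of the local normal generators $\gamma_1,\dots,\gamma_l$ of $R$. We write $\bar R^m$ for its subgroup of $m$-th powers.

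**Claim 2.** *For every $\rho\in\bar R$ and $m\ge1$, there is a weighted complement with fundamental group $\bar\Gamma$ whose orbit class $z'$ lies in $\rho\bar R^m$.*

*Proof.* Since $z\in R$, we can choose positive integers $a_j$ with
$$z\prod_j\gamma_j^{-a_j}\equiv\rho \pmod{\bar R^m}.$$
Apply Claim 1 successively to $\gamma_1,\dots,\gamma_l$, with these $a_j$ and with large $\nu_j\equiv1\pmod m$. This is possible because the morphisms $\iota$ preserve local elements.

The final group is the quotient of $\Gamma$ in which every $\gamma_j$ is made central, and this is $\bar\Gamma$. The orbit classes satisfy $z_0=z$ and $z_j=z_{j-1}^{\nu_j}\gamma_j^{-a_j}$. Hence $z'=z_l$ lies in $\rho\bar R^m$. ∎

*Proof of Theorem 2.* By Claim 2 and (S), there is a plane curve $C$ with
$$\pi_1(\mathbb P^2\setminus C)\cong\bar\Gamma/\langle z'\rangle,\qquad z'\in\bar R .$$
This group is a central extension of $\Gamma/R$ by $\bar R/\langle z'\rangle$.

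Let $s$ be the number of components of $\Sigma$. Then $H_1(\bar\Gamma)=H_1(\Gamma)\cong\mathbb Z^s$, and $z'$ has infinite order in this group. So $H_1(\mathbb P^2\setminus C)$ has rank $s-1$, which means that $C$ has $s$ components.

If $\Gamma/R$ is finite, then (1.1) shows that the finitely generated abelian group $\bar R$ has rank $s$. For $s=1$, the group $\bar R/\langle z'\rangle$ is therefore finite. ∎

The next claim identifies the extension exactly under a homological hypothesis.

**Claim 3.** *In the situation of Theorem 2, put $Q=\Gamma/R$, and suppose that $H_2(\Gamma)\to H_2(Q)$ is onto. Let $N$ be a finitely generated group satisfying (A). If there is a surjection $N\to Q$ that is injective on $[N,N]$, then $N$ is stably realized.*

*Proof.* For an abelian group $A$ with a surjection onto $H_1(Q)$, write $Q_A$ for the fiber product $Q\times_{H_1(Q)}A$. If a surjection $E\to Q$ is injective on $[E,E]$, then the natural map $E\to Q_{H_1(E)}$ is an isomorphism.

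Thus $N\cong Q_A$ with $A=H_1(N)$. Write $A=\langle u\rangle\oplus A_0$, where $u$ has finite order $e$ and $A_0\cong\mathbb Z^b$. Let $\bar u$ be the image of $u$ in $H_1(Q)$.

Put $L=H_1(\Gamma)\cong\mathbb Z^s$. By the hypothesis and (1.1), the group $\bar R$ maps isomorphically onto $L_0=\ker(L\to H_1(Q))$. Hence $\bar\Gamma\cong Q_L$. We identify $\bar R$ with $L_0$ and write it additively.

Choose $u_1\in L$ over $\bar u$. Then $eu_1\in L_0$. Apply Claim 2 with $\rho=eu_1$ and $m=e$. We obtain a weighted complement $\{F'\ne0\}$ with group $Q_L$ and orbit class $z'=eu_2$, where $u_2\in L$ lies over $\bar u$.

Add variables $v_0,\dots,v_b$ of weight $e$, and replace $F'$ by $F'v_0\cdots v_b$. The group becomes $Q_L\times\mathbb Z^{b+1}$, and the orbit class becomes $(eu_2,e,\dots,e)$. Choose a basis of $\mathbb Z^{b+1}$ that starts with $(1,\dots,1)$. Then (S) shows that $Q_B\times\mathbb Z^b$ is a plane curve group, where
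$$B=(L\oplus\mathbb Z)/\langle e(u_2,1)\rangle=\langle u'\rangle\oplus L .$$
Here $u'$ is the class of $(u_2,1)$. It has order $e$ and lies over $\bar u$.

Consider $P=\mathbb Z/e\oplus A_0\oplus L$. It maps to $H_1(Q)$ by the given maps on $A_0$ and $L$, and by $1\mapsto\bar u$ on the first summand. It contains both $A$ and $B$, compatibly with these maps.

Since $L$ is free, there is a homomorphism $\beta:L\to A$ over $H_1(Q)$. The elements $x-\beta(x)$, $x\in L$, form a complement to $A$ in $P$. This complement is free of rank $s$ and maps to zero in $H_1(Q)$. Hence $Q_P\cong Q_A\times\mathbb Z^s$. Exchanging the roles of $A$ and $B$ gives $Q_P\cong Q_B\times\mathbb Z^b$. So $N\times\mathbb Z^s$ is a plane curve group. ∎

*Proof of Theorem 1.* Multiplying $X$ by an affine space with trivial action does not change $Q$. So we may assume that $X/G$ is rational, of dimension $n-1\ge1$.

Choose a dense open subset $U_0\subset X/G$ with two properties: $G$ acts freely on its preimage $X_0$, and $U_0\cong\mathbb P^{n-1}\setminus D$ for a hypersurface $D$. Then $\pi_1(U_0)$ is the orbifold group of $X_0$, and it maps onto $Q$. The kernel of this map is the kernel of $\pi_1(X_0)\to\pi_1(X)$. It is therefore normally generated by finitely many local elements of $\pi_1(U_0)$.

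Let $U\subset\mathbb A^n$ be the complement of the cone over $D$, with all weights equal to $1$. Then $\pi_1(U_0)=\Gamma/\langle z\rangle$. Every arc in $U_0$ lifts to an arc in $U$ near the puncture, by a choice of holomorphic homogeneous coordinates. Hence $R=\ker(\Gamma\to Q)$ contains $z$ and is normally generated by finitely many local elements.

The first assertion now follows from Theorem 2. The second follows from Claim 3 with $N=Q$. ∎

## §2. Proof of the stable realization theorem

We prove Theorem 3 and Corollary 1, beginning with the necessity of the two conditions.

**Claim 4.** *A stably realized group satisfies (A) and (B).*

*Proof.* Both conditions pass from $N\times\mathbb Z^r$ to $N$. So it is enough to treat $\pi_1(Y)$ for $Y=\mathbb P^2\setminus C$.

If the components of $C$ have degrees $e_1,\dots,e_s$, then $H_1(Y)=\mathbb Z^s/\langle(e_1,\dots,e_s)\rangle$. This gives (A).

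The map $H_2(Y)\to H_2(\mathbb P^2)$ is zero, because a cycle in $Y$ does not meet $C$. So $H_3(\mathbb P^2,Y)\cong H^1(C)$ maps onto $H_2(Y)$. Let $C^0$ be the smooth locus of $C$. Since $C\setminus C^0$ is finite, $H_1(C^0)\cong H^1_c(C^0)$ maps onto $H^1(C)$.

The composite $H_1(C^0)\to H_2(Y)$ sends a loop, up to sign, to the boundary of the normal disc bundle over it. This boundary is a torus. Thus $H_2(Y)$ is generated by tori. It maps onto $H_2(\pi_1(Y))$, which gives (B). ∎

**Claim 5.** *Let $\tilde G$ be a Noether group, and let $q:\tilde G\to G$ be a surjection. There are a weighted complement $U$ and a surjection $\Gamma=\pi_1(U)\to G$ whose kernel satisfies the hypotheses of Theorem 2. Moreover, the image of $H_2(\Gamma)\to H_2(G)$ contains $q(g)\wedge q(h)$ for all commuting $g,h\in\tilde G$.*

*Proof.* After adding a trivial summand to $V$, we may assume that $V/\tilde G$ is rational of positive dimension. The proof of Theorem 1, applied to $X=V$, gives an open subset $U_0\subset V/\tilde G$, a weighted complement $U$, and surjections
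$$\Gamma\to\pi_1(U_0)\to\tilde G .$$
The kernel of the composite satisfies the hypotheses of Theorem 2. Choose a non-zero polynomial $P$ on $V$ such that $\{P\ne0\}$ lies over $U_0$.

Let $g\in\tilde G$. Choose coordinates in which $g=\mathrm{diag}(e^{2\pi\sqrt{-1}\,a_i/m})$ with integers $a_i\ge0$, and a point $c$ with $P(c)\ne0$. The polynomial $P(c_1s^{a_1},c_2s^{a_2},\dots)$ is not zero at $s=1$. So it does not vanish for small $s\ne0$.

The image of $(c_is^{a_i})_i$ in $V/\tilde G$ depends only on $t=s^m$. It defines an arc in $U_0$ with monodromy $g$, and this arc lifts to $U$. Thus every element of $\tilde G$ is the image of a local element of $\Gamma$. Applying this to the elements of $\ker q$ proves the first assertion.

Now let $g,h\in\tilde G$ commute. Diagonalize $B=\langle g,h\rangle$ in coordinates $v_i$ on $V$. Choose radii $r_i>0$ so that, on the real torus $T=\{|v_i|=r_i\}$, one monomial of $P$ is larger in absolute value than the sum of the absolute values of the others. Then $P$ does not vanish on $T$.

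The group $B$ acts on $T$ by translations, so $T/B$ is again a torus. It maps to $U_0$, and the image of its fundamental group in $\tilde G$ is $B$, up to conjugation. Hence $g$ and $h$ lift to commuting elements of $\pi_1(U_0)=\Gamma/\langle z\rangle$.

Take any lifts of these elements to $\Gamma$. Their commutator is a power of $z$. Since $z$ has infinite order in $H_1(\Gamma)$, this commutator is trivial. So $q(g)\wedge q(h)$ comes from $H_2(\Gamma)$. ∎

**Claim 6.** *Let $G=AH$ be a finite group, where $A$ is an abelian normal subgroup and $H$ is a subgroup. Let $\tilde H\to H$ be a surjection from a Noether group. Then this map extends to a surjection $\tilde G\to G$ from a Noether group $\tilde G\supset\tilde H$. It can be chosen so that every commuting pair $(a,g)\in A\times G$ lifts to a commuting pair in $\tilde G$.*

*Proof.* Let $m$ be the exponent of $A$. Let $E$ be the free $\mathbb Z/m$-module with basis $\{\epsilon_a\}_{a\in A}$. The group $\tilde H$ permutes this basis, through the conjugation action of $H$ on $A$. Put $\tilde G=E\rtimes\tilde H$, and extend the given map by $\epsilon_a\mapsto a$.

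Suppose that $g=a'h$, with $a'\in A$ and $h\in H$, commutes with $a\in A$. Then $h$ commutes with $a$. So $\epsilon_{a'}\tilde h$ commutes with $\epsilon_a$ for any lift $\tilde h$ of $h$.

Let $V$ be a faithful representation of $\tilde H$ with stably rational quotient. The group $\tilde G$ acts faithfully on $\mathbb C^A\oplus V$. Here $\epsilon_a$ multiplies the coordinate $x_a$ by $e^{2\pi\sqrt{-1}/m}$, and $\tilde H$ permutes the $x_a$ and acts on $V$.

The quotient by $E$ is again $\mathbb C^A\oplus V$, with coordinates $x_a^m$ on the first summand and with a linear action of $\tilde H$. By Hilbert's Theorem 90, its quotient by $\tilde H$ is birational to $\mathbb C^A\times V/\tilde H$. Hence $\tilde G$ is a Noether group. ∎

*Proof of Corollary 1.* The first assertion follows from Claim 5 and Theorem 2. Repeated use of Claim 6, starting from the trivial group, shows that a semiabelian group is a quotient of a Noether group. ∎

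*Proof of Theorem 3.* Necessity is Claim 4.

Call a finite group $G$ *good* if there is a surjection $q:\tilde G\to G$ from a Noether group such that $H_2(G)$ is generated by the classes $q(g)\wedge q(h)$, with $g,h\in\tilde G$ commuting. A good group satisfies (B). By Claims 5 and 3, a finitely generated group $N$ satisfying (A) is stably realized if it has a good quotient into which $[N,N]$ injects. We find such a quotient in each case.

*Case 1.* The group $N$ is residually finite, and $[N,N]$ is finite. So $[N,N]$ injects into some finite quotient $G=N/K$. Then $K$ is central and injects into $H_1(N)$. By (1.1), the map $H_2(N)\to H_2(G)$ is onto. Hence $G$ satisfies (B).

List the elements of $G$ as $g_1,\dots,g_k$, and put $A_j=\langle g_j\rangle[G,G]$. Since $G$ has class at most $2$, each $A_j$ is abelian and normal. Applying Claim 6 to $A_1,\dots,A_k$ in turn gives a surjection from a Noether group onto $G$.

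Now apply Claim 6 to $A_1,\dots,A_k$ a second time, always with $H=G$. At step $j$, all commuting pairs $(g_j,g)$ acquire commuting lifts. These lifts survive the later steps, because each Noether group is contained in the next. So all commuting pairs of $G$ lift, and $G$ is good.

*Case 2.* We show by induction on the order that a finite solvable group $G$ with abelian Sylow subgroups is good. Let $G\ne1$. The Fitting subgroup of $G$ is not contained in its Frattini subgroup. So there are a normal $p$-subgroup $A$ and a proper subgroup $H$ with $G=AH$. The group $A$ is abelian, and $H$ is good by induction.

The group $H_2(G)$ is generated by the images of $H_2$ of the Sylow subgroups, one for each prime. For primes other than $p$, these subgroups can be chosen in $H$. A Sylow $p$-subgroup is $S=AH_p$, with $H_p$ a Sylow $p$-subgroup of $H$.

Since $S$ is abelian, $H_2(S)=\Lambda^2S$. This group is generated by the image of $H_2(H_p)$ and by the classes $a\wedge g$ with $a\in A$ and $g\in S$. Claim 6 now shows that $G$ is good.

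*Case 3.* By Bogomolov's theorem [4], the unramified Brauer group of $\mathbb C(V)^N$ is dual to the quotient of $H_2(N)$ by the classes of commuting pairs. It vanishes when $V/N$ is stably rational. So $N$ is good, with $q$ the identity. ∎

## §3. Construction of the finite groups

*Proof of Theorem 4.* We begin with the symplectic groups. Put $n=2g+1$. Let $U$ be the space of monic polynomials of degree $n$ in a variable $X$ that have no multiple root. Give the coefficient of $X^{n-i}$ the weight $2i$. Then $U$ is a weighted complement with irreducible $\Sigma$, and $\Gamma$ is the braid group $B_n$.

Let $\sigma$ be a standard half twist, and let $T_k$ be the Dehn twist about a curve enclosing $k$ of the $n$ points. The conjugacy class of $T_k$ depends only on $k$. With our weights, $z=T_n^2$. The arcs
$$(X^2-t^j)\prod_{i=3}^n(X-i)\qquad\text{and}\qquad\prod_{i=1}^k(X-it^j)\prod_{i=k+1}^n(X-i)$$
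show that $\sigma^j$ and $T_k^j$ are local for all $j\ge1$.

Let $\beta:B_n\to\mathrm{Sp}_{2g}(\mathbb Z)$ be the action on the first homology of the hyperelliptic curve. Write $\mathrm{Sp}[q]$ for the principal congruence subgroup of level $q$, and $\tau_v$ for the transvection along a primitive vector $v$. We use three known results.

- The kernel of $\beta$ is normally generated by the $T_k^2$ with $k$ odd [5, Theorem C].
- The image of $\beta$ contains $\mathrm{Sp}[2]$, with quotient $S_n$. The induced map $B_n\to S_n$ is the usual one [1].
- For $g\ge2$, the group $\mathrm{Sp}[q]$ is generated by the elements $\tau_v^q$ [13].

**Claim 7.** *For odd $m$, the map $B_n\to\mathrm{Sp}_{2g}(\mathbb Z/m)$ is onto. Its kernel $R$ is normally generated by*
$$T_k^2\ \ (k\text{ odd}),\qquad T_k^m\ \ (k\text{ even}),\qquad \sigma^m .$$

*Proof.* A curve enclosing an even number of points lifts to two homologous non-separating curves. If their class is $v$, then $\beta$ sends the twist about the curve to $\tau_v^2$.

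The non-zero classes in homology modulo $2$ correspond to the non-empty even subsets of the $n$ points. So every non-zero class modulo $2$ contains such a vector $v$. The group $\mathrm{Sp}[2]$ lies in the image of $\beta$, and it acts transitively on the primitive vectors in each such class. Hence every primitive vector occurs as $v$.

It follows that the normal closure of the $T_k^m$, for even $k$, maps onto $\mathrm{Sp}[2m]$. The quotient of $B_n$ by the first two families is therefore
$$\beta(B_n)/\mathrm{Sp}[2m]\cong S_n\times\mathrm{Sp}_{2g}(\mathbb Z/m),$$
where we use that $m$ is odd. The element $\sigma^m$ maps to a transposition in the first factor and to the identity in the second. Its normal closure is $S_n\times1$. ∎

By Claim 7, the subgroup $R$ contains $z$ and is normally generated by finitely many local elements. Theorem 2 gives an irreducible curve $C$ whose group is a finite central extension of $\mathrm{Sp}_{2g}(\mathbb Z/m)$.

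For an odd prime $p$ and $g\ge2$, the group $\mathrm{Sp}_{2g}(\mathbb F_p)$ is perfect and has trivial Schur multiplier [20]. So for $m=p$ the extension is a direct product. Its abelian factor is $H_1(\mathbb P^2\setminus C)=\mathbb Z/(\deg C)$.

Now let $W\subset GL(V)$ be a finite complex reflection group with one class of reflecting hyperplanes. By the Shephard–Todd–Chevalley theorem, $V/W$ is an affine space, weighted by the degrees of the basic invariants. The image $\Sigma$ of the reflecting hyperplanes is an irreducible weighted homogeneous hypersurface.

The group $W$ acts freely on the complement $V_0$ of these hyperplanes. So the group $\Gamma$ of $(V/W)\setminus\Sigma$ maps onto $W$ with kernel $R=\pi_1(V_0)$. This kernel is normally generated by meridians of the hyperplanes, which are local. It contains $z$, because the orbits of the scalar circle are loops in $V_0$. Theorem 2 applies. ∎

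*Proof of Corollary 2.* At least one of $2,3,6$ is a square modulo $p$. So one of the fields $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt3)$, $\mathbb Q(\sqrt6)$ has a prime $\mathfrak p$ with residue field $\mathbb F_p$. Let $\mathcal O$ be its ring of integers, and let $\mathfrak H$ be the upper half-plane. For each of these three fields, the Hilbert modular surface $\mathfrak H^2/\mathrm{SL}_2(\mathcal O)$ is rational [9].

Let $\Gamma(\mathfrak p)$ be the principal congruence subgroup. Any torsion in it would give an element of order $p$. This is impossible, since the field does not contain $2\cos(2\pi/p)$. So $\Gamma(\mathfrak p)$ acts freely on $\mathfrak H^2$.

Let $X$ be the smooth projective surface obtained from $\mathfrak H^2/\Gamma(\mathfrak p)$ by Hirzebruch's resolution of the cusps [9]. The group $G=\mathrm{PSL}_2(\mathbb F_p)$ acts faithfully on $X$, with rational quotient.

The map $\Gamma(\mathfrak p)\to\pi_1(X)$ is onto, and its kernel is normal in $\mathrm{SL}_2(\mathcal O)$. The meridians of the curves over the cusp at infinity generate the group of matrices
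$$\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad b\in\mathfrak p .$$
By Serre's solution of the congruence subgroup problem for real quadratic fields [17], the normal closure of these matrices in $\mathrm{SL}_2(\mathcal O)$ is $\Gamma(\mathfrak p)$. Hence $X$ is simply connected and its orbifold group is $G$. Theorem 1 applies. ∎
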